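\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage,titlesec}
\usepackage[all]{xy}
\usepackage{hyperref}

\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Thm}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Exa}[subsection]{Example}
\newtheorem{Rem}[subsection]{Remark}
\newtheorem{Par}[subsection]{}

\newcommand{\A}{\mathscr{A}}\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}\newcommand{\F}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}\newcommand{\M}{\mathscr{M}}
\newcommand{\R}{\mathscr{R}}\newcommand{\V}{\mathscr{V}}
\newcommand{\X}{\mathscr{X}}\newcommand{\Y}{\mathscr{Y}}
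\newcommand{\uV}{\underline{\mathscr{V}}}
\newcommand{\Epi}{\operatorname{\mathsf{Epi}}}
\newcommand{\Mono}{\operatorname{\mathsf{Mono}}}
\newcommand{\StrEpi}{\operatorname{\mathsf{StrEpi}}}
\newcommand{\StrMono}{\operatorname{\mathsf{StrMono}}}
\newcommand{\Set}{\mathbf{Set}}\newcommand{\Gph}{\mathbf{Gph}}
\newcommand{\Two}{\mathbf{2}}\newcommand{\Ord}{\mathbf{Ord}_\infty}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pts}{\lvert-\rvert}
\newcommand{\hT}{\mathsf{T}}\newcommand{\hL}{\mathsf{L}}
\newcommand{\hK}{\mathsf{K}}\newcommand{\hW}{\mathsf{W}}
\newcommand{\hS}{\mathsf{S}}

\begin{document}

\title{\large\textbf{Minimal hypotheses for enriched factorization systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2014, Lucyshyn-Wright gave conditions under which a $\V$-category carries the enriched (epi, strong mono) or (strong epi, mono) factorization system. We weaken each of these conditions: cokernel pairs are unnecessary in the presence of cotensors, and for the first system cotensors are unnecessary in the presence of cokernel pairs. Ten hypotheses occur in the original theorem, and we determine exactly which combinations of them imply either conclusion. We then characterize the complete, well-powered bases $\V$ with finite coproducts over which conical limits and well-poweredness suffice on their own, as they do for ordinary categories. For the first system the criterion is that $\V(I,-)$ reflect monomorphisms; for the second it is a slight weakening of conservativity.
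\end{abstract}

\section{Introduction}

A morphism in a complete, well-powered category can be factored by intersecting all the subobjects through which it passes, or else all the strong subobjects. The first procedure yields the factorization system (strong epi, mono), and the second yields (epi, strong mono); see \cite{Ke:Mono,FrKe,CHK}. For a category $\B$ enriched in a closed category $\V$ one wants more. Following Day \cite{Day}, one asks that for $e:A_1\to A_2$ in the left class and $m:B_1\to B_2$ in the right class, the square of hom-objects
\begin{equation}\label{eq:orth}
\vcenter{\xymatrix{
\B(A_2,B_1)\ar[rr]^{\B(A_2,m)}\ar[d]_{\B(e,B_1)} && \B(A_2,B_2)\ar[d]^{\B(e,B_2)}\\
\B(A_1,B_1)\ar[rr]^{\B(A_1,m)} && \B(A_1,B_2)
}}
\end{equation}
be a pullback in $\V$, and one reads `mono' and `epi' in the enriched sense as well.

The general theory of these enriched factorization systems is due to Lucyshyn-Wright \cite{Lu}, and it has since been used in the study of completion \cite{Lu:Cl}, locally bounded enriched categories \cite{LuPa}, and enriched purity \cite{RoTe}. Its main existence theorem \cite[7.14]{Lu} provides the two canonical systems on a suitably well-powered $\V$-category with small conical limits, assuming in addition that it has cotensors and \emph{also} has either enriched cokernel pairs or tensors. We know of no later weakening of these assumptions. They have no counterpart in the ordinary theorem, and it is pointed out in \cite[7.2]{Lu} that the ordinary proof does not transfer directly. One would like to know whether they are needed.

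We answer this question in three steps. First (\S\ref{sec:exist}), we show that cotensors alone are enough for both systems, and that enriched cokernel pairs alone are enough for (epi, strong mono). Together with one further criterion and the duals, this gives four sufficient conditions for each system (Theorem \ref{thm:exist}). In particular, both systems exist on every well-powered and co-well-powered $\V$-category with small conical limits and colimits, whether or not it has tensors or cotensors.

Second (\S\ref{sec:opt}), we prove that the list is complete. Among all combinations of the ten hypotheses occurring in \cite[7.14]{Lu}, those that yield a given one of the two systems for every $\V$ are precisely those that contain one of our four conditions, up to trivial implications (Theorem \ref{thm:opt}).

Third (\S\ref{sec:bases}), we fix a complete, well-powered base $\V$ with finite coproducts, and we determine when the ordinary theorem holds over $\V$ with no added hypothesis at all (Theorem \ref{thm:bases}). For (epi, strong mono) this happens if and only if $\V(I,-)$ reflects monomorphisms. For (strong epi, mono) it happens if and only if $\V(I,-)$ is \emph{almost conservative} (\ref{def:almost}); when $\V$ is cartesian, this means that $\V(I,-)$ is conservative or $\V$ is a preorder. The lemma of Cassidy, H\'ebert and Kelly discussed in \cite[7.2]{Lu} carries over if and only if $\V(I,-)$ is conservative. Thus neither system need exist in a well-powered 2-category with conical limits, while over posets the first always exists and the second need not.

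\section{Preliminaries on enriched orthogonality}

Throughout, $\V$ is a symmetric monoidal closed category with unit $I$ and internal homs $\uV(V,W)$, and we write $\pts$ for $\V(I,-)$. No limits or colimits in $\V$ are required before \S\ref{sec:bases}. Terms without the prefix $\V$ refer to the underlying ordinary category $\B_0$ of a $\V$-category $\B$. We use choice for classes freely.

\begin{Par}
Our terminology is that of \cite{Lu}. A morphism of $\B$ is a \emph{$\V$-mono} if all the functors $\B(A,-):\B_0\to\V$ send it to monos, and a cone is a \emph{$\V$-limit}, or conical limit, if they all send it to limit cones. The dual notions are \emph{$\V$-epi} and \emph{$\V$-colimit}. We write $e\downarrow_\V m$ when \eqref{eq:orth} is a pullback. Ordinary orthogonality $e\downarrow m$ says that $\pts$ sends this square to a pullback. A \emph{$\V$-strong-mono} is a $\V$-mono $m$ with $e\downarrow_\V m$ for all $\V$-epis $e$, and \emph{$\V$-strong-epis} are defined dually. We denote the four classes by $\Mono_\V\B$, $\Epi_\V\B$, $\StrMono_\V\B$ and $\StrEpi_\V\B$.

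We write $\E^{\downarrow_\V}$ and $\M^{\uparrow_\V}$ for the right and left complements of classes of morphisms under $\downarrow_\V$. A \emph{$\V$-factorization-system} is a pair with $\M=\E^{\downarrow_\V}$ and $\E=\M^{\uparrow_\V}$ such that each morphism has the form $m\cdot e$ with $e\in\E$, $m\in\M$. We call $\B$ \emph{well-powered with respect to} a class of monos if each object has only a set of subobjects in that class.
\end{Par}

\begin{Par}\label{par:facts}
We shall use the following results and their duals.
\begin{enumerate}
\item The class $\StrMono_\V\B$ contains all $\V$-equalizers and is closed under composition and $\V$-intersections \cite[6.2, 6.3]{Lu}.
\item If each morphism of $\B$ is a $\V$-epi followed by a $\V$-strong-mono, then these two classes form a $\V$-factorization-system \cite[6.7]{Lu}.
\item A $\V$-factorization-system is also an ordinary factorization system, and its right class is closed under cotensors \cite[5.3, 4.6]{Lu}.
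\item Let $\M$ be a class of monos in an ordinary category, closed under composition. If all pullbacks and all intersections of members of $\M$ exist and belong to $\M$, then $(\M^\uparrow,\M)$ is a factorization system (\cite[3.1]{CHK}, \cite[7.1]{Lu}).
\end{enumerate}
\end{Par}

The next lemma is a slight extension of \cite[2.4, 2.5]{Lu}.

\begin{Lem}\label{lem:epi}
We have $\Epi_\V\B=\Epi\B$ in each of the following cases:
\begin{enumerate}
\item $\B$ has $\V$-cokernel-pairs.
\item $\B$ has cotensors by the objects of a class $\sG$ for which the functors $\V(G,-)$, $G\in\sG$, jointly reflect monos. This is so if $\B$ is cotensored, and also if $\pts$ reflects monos.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $e$ be an epi. In case 1 its cokernel pair $(1,1)$ is a $\V$-colimit, so each $\B(e,B)$ has kernel pair $(1,1)$ and is mono. In case 2, each $\V(G,\B(e,B))\cong\B_0(e,[G,B])$ is injective. For the last assertion take $\sG$ to consist of all objects, or of $I$ alone.
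\end{proof}

\begin{Lem}\label{lem:diag}
If $\B$ has binary $\V$-products and $e\downarrow_\V m$ for every $\V$-mono $m$, then $e$ is a $\V$-strong-epi.
\end{Lem}
\begin{proof}
We must show that each $h=\B(e,B)$ is mono. Take for $m$ the diagonal $B\to B\times B$, which is a section and so a $\V$-mono. Then \eqref{eq:orth} exhibits the diagonal of the domain of $h$ as the pullback, along $h\times h$, of the diagonal of its codomain. So $h\cdot u=h\cdot v$ implies $u=v$.
\end{proof}

\begin{Par}\label{par:extremal}
Call a morphism $e$ \emph{extremal} if in every factorization $e=m\cdot e'$ with $m$ mono, $m$ is invertible. Strong epis are extremal. If pullbacks exist, then an extremal $e$ is orthogonal to each mono $m$: given a commutative square $v\cdot e=m\cdot u$, the pullback of $m$ along $v$ is a mono through which $e$ factors, and its inverse provides the diagonal.

The following immediate observation will serve to detect counterexamples. If the pair $(\Epi_\V\B,\StrMono_\V\B)$ is a $\V$-factorization-system, then every extremal morphism is a $\V$-epi; if $(\StrEpi_\V\B,\Mono_\V\B)$ is one, then every extremal morphism is a $\V$-strong-epi.
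\end{Par}

\section{Enriched factorization systems by least subobjects}\label{sec:exist}

For a class $\M$ of monos, an \emph{$\M$-image} of $f:A\to B$ is a least $\M$-subobject of $B$ through which $f$ factors. When $\M$ consists of all monos we say simply \emph{image}. If $(\E,\M)$ is a factorization system, then by orthogonality the second factor of $f$ is an $\M$-image. We prove two converses. As in the classical constructions \cite{Ke:Mono,CHK}, minimality gives an ordinary property of the first factor, and only then do we pass to the enriched property.

\begin{Prop}\label{prop:first}
Suppose that $\B$ has $\V$-equalizers and that $\Epi_\V\B=\Epi\B$. Then $(\Epi_\V\B,\StrMono_\V\B)$ is a $\V$-factorization-system if and only if every morphism has a $\StrMono_\V\B$-image. In that case it equals $(\Epi\B,\StrMono\B)$.
\end{Prop}
\begin{proof}
Necessity was noted above. Let $f=m\cdot e$, where $m$ is a $\StrMono_\V\B$-image of $f$. Suppose that $u\cdot e=v\cdot e$, and let $j$ be the $\V$-equalizer of $u,v$. Then $f$ factors through $m\cdot j$, which is a $\V$-strong-mono by \ref{par:facts}(1). Hence $m=m\cdot j\cdot k$ for some $k$, so $j\cdot k=1$ and $u=v$. Thus $e$ is an epi, hence a $\V$-epi, and \ref{par:facts}(2) applies. Finally, \ref{par:facts}(3) gives $\StrMono_\V\B=(\Epi\B)^\downarrow$, and since this class consists of monos it is $\StrMono\B$.
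\end{proof}

\begin{Prop}\label{prop:second}
Suppose that $\B$ has finite $\V$-limits, and has cotensors by the objects of a class $\sG$ for which the functors $\V(G,-)$, $G\in\sG$, jointly reflect pullbacks. Then $(\StrEpi_\V\B,\Mono_\V\B)=(\StrEpi\B,\Mono\B)$, and this pair is a $\V$-factorization-system if and only if every morphism has an image.
\end{Prop}
\begin{proof}
Monos are $\V$-monos by the dual of \ref{lem:epi}(1). Let $e$ be extremal, let $m$ be mono, and let $G\in\sG$. The maps $\B_0(A,[G,m])\cong\V(G,\B(A,m))$ are injective, so $[G,m]$ is mono, and $e\downarrow[G,m]$ by \ref{par:extremal}. This says that $\V(G,-)$ sends \eqref{eq:orth} to a pullback. Hence $e\downarrow_\V m$, and $e$ is a $\V$-strong-epi by \ref{lem:diag}. So the extremal morphisms, the strong epis and the $\V$-strong-epis coincide.

If $f=m\cdot e$ with $m$ an image of $f$, and $e$ factors through a mono $j$, then $m$ factors through $m\cdot j$, so $j$ is invertible. Thus $e$ is extremal, and the dual of \ref{par:facts}(2) applies.
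\end{proof}

The class of all objects of $\V$ is always an admissible choice of $\sG$. So is any strong generator when $\V$ has pullbacks; restricting cotensors in this way is a familiar device (e.g.\ \cite{LaRo}).

\begin{Lem}\label{lem:images}
In an ordinary category with small limits, every morphism has an image provided that either
\begin{enumerate}
\item the category is well-powered, or
\item it is co-well-powered, and each morphism is an epi followed by a mono.
\end{enumerate}
\end{Lem}
\begin{proof}
In case 1, intersect all subobjects through which the given morphism $f$ factors. In case 2 there is, up to isomorphism, only a set of factorizations $f=m_i\cdot q_i$ with $q_i$ epi and $m_i$ mono, because $q_i$ determines $m_i$. Then $f$ factors through the intersection $m$ of the $m_i$. Given $f=n\cdot g$ with $n$ mono, write $g=n'\cdot q$ with $q$ epi and $n'$ mono. The subobject $n\cdot n'$ is one of the $m_i$, so $m$ factors through $n$.
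\end{proof}

\begin{Thm}\label{thm:exist}
Let $\B$ be a $\V$-category.
\begin{enumerate}
\item In each of the following cases, $(\Epi_\V\B,\StrMono_\V\B)$ is a $\V$-factorization-system and coincides with $(\Epi\B,\StrMono\B)$:
\begin{enumerate}
\item $\B$ has small $\V$-limits and cotensors, and is well-powered with respect to $\V$-strong-monos.
\item $\B$ has small $\V$-limits and $\V$-cokernel-pairs, and is well-powered with respect to $\V$-strong-monos.
\item $\B$ has small $\V$-colimits and tensors, and is co-well-powered with respect to $\V$-epis.
\item $\B$ has small $\V$-colimits and tensors, is co-well-powered with respect to $\V$-strong-epis, and is well-powered with respect to $\V$-monos.
\end{enumerate}
\item In each of the following cases, $(\StrEpi_\V\B,\Mono_\V\B)$ is a $\V$-factorization-system and coincides with $(\StrEpi\B,\Mono\B)$:
\begin{enumerate}
\item $\B$ has small $\V$-colimits and tensors, and is co-well-powered with respect to $\V$-strong-epis.
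\item $\B$ has small $\V$-colimits and $\V$-kernel-pairs, and is co-well-powered with respect to $\V$-strong-epis.
\item $\B$ has small $\V$-limits and cotensors, and is well-powered with respect to $\V$-monos.
\item $\B$ has small $\V$-limits and cotensors, is well-powered with respect to $\V$-strong-monos, and is co-well-powered with respect to $\V$-epis.
\end{enumerate}
\end{enumerate}
\end{Thm}
\begin{proof}
In cases 1(a) and 1(b), epis are $\V$-epis by \ref{lem:epi}, and $\StrMono_\V\B$-images exist as small $\V$-intersections by \ref{par:facts}(1). So \ref{prop:first} applies. In cases 2(c) and 2(d), monos are $\V$-monos and epis are $\V$-epis by \ref{lem:epi} and its dual. Images therefore exist, by \ref{lem:images}(1) in case 2(c), and by \ref{lem:images}(2) together with 1(a) in case 2(d). So \ref{prop:second} applies. The other four cases are dual to these.
\end{proof}

\begin{Rem}\label{rem:compare}
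In a tensored and cotensored $\V$-category, all the enriched notions above agree with the ordinary ones \cite[2.4, 6.8]{Lu}. Hence the four conditions in part 1 of \cite[7.14]{Lu} are our 1(a) with $\V$-cokernel-pairs or with tensors added, and our 1(c) with $\V$-kernel-pairs or with cotensors added.
\end{Rem}

\begin{Cor}\label{cor:both}
A well-powered $\V$-category $\B$ with small $\V$-limits carries both of the $\V$-factorization-systems of \textnormal{\ref{thm:exist}} if it is cotensored, and also if it is co-well-powered and has small $\V$-colimits.
\end{Cor}
\begin{proof}
Use 1(a) and 2(c) in the first case, and 1(b) and 2(b) in the second.
\end{proof}

\begin{Exa}
Let $\V$ be complete, let $\A$ be a well-powered cotensored $\V$-category with small $\V$-limits, and let $\mathbb T$ be any $\V$-monad on $\A$. The forgetful $\V$-functor $\A^{\mathbb T}\to\A$ creates $\V$-limits and cotensors \cite[II.4]{Dub}, and a subalgebra is determined by its underlying subobject. So $\A^{\mathbb T}$ carries both systems. Unlike the treatment of $\V$-algebraic categories in \cite[7.9, 7.12]{Lu}, this requires no colimits of algebras.
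\end{Exa}

\section{Completeness of the list of hypotheses}\label{sec:opt}

\begin{Par}\label{par:ten}
Consider the following conditions on a $\V$-category $\B$:
\begin{center}
\begin{tabular}{ll}
$\hT$ & $\B$ is tensored;\\
$\hL$ & $\B$ has small $\V$-limits;\\
$\hK$ & $\B$ has $\V$-kernel-pairs;\\
$\hW$ & $\B$ is well-powered with respect to $\V$-monos;\\
$\hS$ & $\B$ is well-powered with respect to $\V$-strong-monos.
\end{tabular}
\end{center}
A star denotes the same condition on $\B^\op$. In view of \ref{rem:compare}, these ten conditions are the ones from which the hypotheses of \cite[7.14]{Lu} are assembled. Call a set of them \emph{saturated} if it is closed under the trivial implications $\hL\Rightarrow\hK$, $\hW\Rightarrow\hS$, $\hL^*\Rightarrow\hK^*$ and $\hW^*\Rightarrow\hS^*$.
\end{Par}

To show that \ref{thm:exist} accounts for every sufficient saturated set we need eight counterexamples. Several use a category with an extremal morphism that is not reached by any small tower of coequalizers. We build it from partially defined constants, each of which becomes defined once its predecessors satisfy an equation. This is the usual mechanism behind long towers of regular epimorphisms, for which see \cite{MaSt,Bo,KaNa}.

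\begin{Def}
Let $\Ord$ be the ordered class of ordinals with a largest element $\infty$ adjoined. A \emph{ranked set} is a pointed set $(X,*)$ with a \emph{rank} $\rho X\in\Ord$ and, if $\rho X<\infty$, a \emph{marked element} $t_X\neq *$. For each ordinal $\alpha\le\rho X$, put $c_\alpha(X)=t_X$ if $\alpha=\rho X$, and $c_\alpha(X)=*$ otherwise. There are no morphisms $X\to Y$ unless $\rho X\le\rho Y$, in which case they are the pointed maps sending $c_\alpha(X)$ to $c_\alpha(Y)$ for all ordinals $\alpha\le\rho X$. This defines a locally small category $\R$.
\end{Def}

\begin{Lem}\label{lem:ranked}
The category $\R$ is complete, cocomplete and well-powered. Its terminal object has rank $\infty$ and has no proper subobjects. A small colimit of objects of rank $<\infty$ has rank $<\infty$.
\end{Lem}
\begin{proof}
Let $(X_i)$ be a small diagram. Give its limit in pointed sets the rank $\mu=\min_i\rho X_i$, which is $\infty$ for the empty diagram. If $\mu<\infty$, mark the element $(c_\mu(X_i))_i$, which differs from $*$ because the minimum is attained. This is a limit in $\R$. It follows, by considering kernel pairs, that monos are injective. An injective morphism preserves rank, since otherwise it would send the marked element to $*$. So a subobject is determined by its underlying subset. This proves well-poweredness and the claim about the terminal object.

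Now let $C$ be the colimit of the diagram in pointed sets, and let $\sigma=\sup_i\rho X_i$. If $\sigma=\infty$, then some $X_i$ has rank $\infty$, and so does the vertex of every cocone. The colimit is then obtained from $C$ by identifying the images of all marked elements with $*$ and assigning rank $\infty$.

If $\sigma<\infty$, form $C'$ from $C\sqcup\{t\}$ by identifying the image of $t_{X_i}$ with $*$ when $\rho X_i<\sigma$, and with $t$ when $\rho X_i=\sigma$. A cocone with vertex $Y$ requires $\rho Y\ge\sigma$, and then amounts to a pointed map $C'\to Y$ sending $t$ to $c_\sigma(Y)$. If $t\ne *$ in $C'$, the colimit is therefore $C'$, with rank $\sigma$ and marked element $t$. If $t=*$ in $C'$, such a map exists only when $c_\sigma(Y)=*$, that is, when $\rho Y\ge\sigma+1$. The colimit is then $C'\sqcup\{t'\}$, with rank $\sigma+1$ and marked element $t'$.
\end{proof}

\begin{Par}\label{par:r}
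Write $\Two=\{\bot<\top\}$, and denote initial and terminal objects by $0$ and $1$. Let $\X$ be either $\R$ or the presheaf category $\Gph$ of directed graphs. Define $r:\X\to\Two$ by putting $rX=\top$ if and only if there is a morphism $1\to X$. For a graph this means having a loop, and for a ranked set it means having rank $\infty$. Then:
\begin{enumerate}
\item $r$ preserves small coproducts and cokernel pairs, and for $\X=\R$ it preserves all small colimits.
\item There is an extremal morphism $a:A\to1$ with $rA=\bot$.
\end{enumerate}
For $\R$ both claims follow from \ref{lem:ranked}. For $\Gph$, the claim on coproducts is clear, and that on cokernel pairs holds because there are morphisms in both directions between $X$ and $X+_{X'}X$. For $A$ take a single edge joining two distinct vertices.
\end{Par}

\begin{Par}\label{par:s}
Let $\Y$ be one of the complete and cocomplete categories $(\omega+1)^\op$, $\Ord^\op$, $\R^\op$. Define $s:\Y\to\Two$ by putting $sY=\bot$ if and only if there is a morphism $Y\to0$. In the two chains this means that $Y$ is the initial object ($\omega$ or $\infty$), and in $\R^\op$ it means that $Y$ has rank $\infty$. Then:
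\begin{enumerate}
\item $s$ preserves finite limits and small powers, and for $\Y\ne(\omega+1)^\op$ it preserves all small limits.
\item If $sY=\top$, there is a non-invertible mono $Y'\to Y$ with $sY'=\top$.
\end{enumerate}
For the chains, 1 is clear, and in 2 we take the successor ordinal. For $\R^\op$, 1 is dual to \ref{par:r}(1). To obtain 2, let $P=\{*,t_P,x\}$ have rank zero, and take the coequalizer in $\R$ of the two distinct morphisms $P\to Y$ that send $x$ to $*$ and to $t_Y$. Its codomain has rank $<\infty$ by \ref{lem:ranked}.
\end{Par}

\begin{Prop}\label{prop:comma}
Let $\V=\Set$, and let $\langle\X,\Y\rangle$ be the full subcategory of $\X\times\Y$ on the pairs $(X,Y)$ with $rX\le sY$. This category does not have (strong epi, mono)-factorizations. It satisfies $\hT,\hT^*,\hK,\hK^*$, and moreover:
\begin{enumerate}
\item $\hL$ if $\Y\neq(\omega+1)^\op$, and $\hL^*$ if $\X=\R$;
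\item $\hW$ if $\Y=(\omega+1)^\op$, and $\hW^*$ if $\X=\Gph$ and $\Y\ne\Ord^\op$;
\item $\hS$ if $\Y=\Ord^\op$, and $\hS^*$ if $\X=\Gph$ and $\Y=\Ord^\op$.
\end{enumerate}
\end{Prop}
\begin{proof}
The subcategory is closed in $\X\times\Y$ under the limits that $s$ preserves and the colimits that $r$ preserves. This gives $\hT,\hT^*,\hK,\hK^*$ and 1. Since kernel pairs and cokernel pairs are formed componentwise, a morphism is mono or epi exactly when both its components are. This gives 2, as both factors are well-powered, respectively co-well-powered, in the cases listed.

For 3, let $(f,u):(X,Y)\to(X',Y')$ be a morphism. It suffices to show that $Y=Y'$ whenever it is a strong mono or a strong epi. It begins with the epi $(1,u):(X,Y)\to(X,Y')$, which must be invertible if $(f,u)$ is a strong mono. Suppose that $(f,u)$ is a strong epi. If $rX'\le sY$, then it factors through the mono $(X',Y)\to(X',Y')$, so $Y=Y'$. Otherwise $Y$ is initial and $sY'=\top$. But then \ref{par:s}(2) gives a proper subobject $(X',Y'')$ through which $(f,u)$ factors, which is impossible.

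Finally, suppose that $(a,!):(A,0)\to(1,1)$ is a strong epi $e:(A,0)\to(X,Y)$ followed by a mono. Since $a$ is extremal we have $X\cong1$, so $sY=\top$. As $0$ is initial, $e$ factors through the proper subobject $(X,Y')$ provided by \ref{par:s}(2), a contradiction.
\end{proof}

The remaining three examples have the ordinary factorizations, and fail only in the enriched sense.

\begin{Par}\label{par:graded}
Let $\V=\Set^{\mathbb N}$ be the category of graded sets, with
\[
(V\otimes W)_n=\coprod_{i+j=n}V_i\times W_j,\qquad \uV(V,W)_n=\prod_i\Set(V_i,W_{n+i}).
\]
An endofunctor $F$ of a locally small category $\C$ determines a $\V$-category $\C_F$ with underlying category $\C$. We put $\C_F(X,Y)_n=\C(F^nX,Y)$, and define the composite of $f:F^iX\to Y$ and $g:F^jY\to Z$ to be $g\cdot F^jf$. Computing degree by degree, we find:
\begin{enumerate}
\item All limits and monos in $\C$ are $\V$-limits and $\V$-monos. A colimit preserved by every $F^n$ is a $\V$-colimit.
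\item A morphism $e$ is a $\V$-epi if and only if every $F^ne$ is epi, and $e\downarrow_\V m$ if and only if $F^ne\downarrow m$ for every $n$.
\item If $\C$ has small coproducts and $F$ preserves them, then $\C_F$ is tensored.
\end{enumerate}
For 3, put $V\otimes X=\coprod_i\coprod_{v\in V_i}F^iX$. The injections form a graded map $V\to\C_F(X,V\otimes X)$, and composition with it induces the required bijections
\[
\C(F^n(V\otimes X),Y)\cong\prod_i\Set(V_i,\C(F^{n+i}X,Y)).
\]
\end{Par}

\begin{Prop}\label{prop:graded}
Let $\V=\Set^{\mathbb N}$.
\begin{enumerate}
\item Let $E$ send a graph to the edgeless graph on its set of loops. Then $\B=\Gph_E$ satisfies $\hT,\hL,\hW,\hW^*$, but $(\Epi_\V\B,\StrMono_\V\B)$ is not a $\V$-factorization-system.
\item Define $F$ on $\X\times\Two$ by $F(X,i)=(0,rX)$. Then $\B=(\X\times\Two)_F$ satisfies $\hT,\hL,\hW,\hK^*$, together with $\hW^*$ if $\X=\Gph$ and $\hL^*$ if $\X=\R$. But $(\StrEpi_\V\B,\Mono_\V\B)$ is not a $\V$-factorization-system.
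\end{enumerate}
\end{Prop}
\begin{proof}
The functor $E$ preserves coproducts, and $F$ preserves each kind of colimit that $r$ does. So the listed conditions follow from \ref{par:graded} and \ref{par:r}, bearing in mind that $\V$-monos are monos and $\V$-epis are epis. For the negative assertions we use \ref{par:extremal}.

In 1, $Ea$ is the inclusion of the empty graph in a single vertex. So the extremal morphism $a$ is not a $\V$-epi. In 2, the morphism $e=(a,1):(A,\bot)\to(1,\bot)$ is extremal. Its image $m=Fe:(0,\bot)\to(0,\top)$ is a $\V$-mono, and being non-invertible it is not orthogonal to itself. So $e\downarrow_\V m$ fails.
\end{proof}

\begin{Thm}\label{thm:opt}
Let $H$ be a saturated set of the conditions in \textnormal{\ref{par:ten}}. The following are equivalent:
\begin{enumerate}
\item For every $\V$ and every $\V$-category $\B$ satisfying $H$, the pair $(\StrEpi_\V\B,\Mono_\V\B)$ is a $\V$-factorization-system.
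\item The same holds for the two bases $\Set$ and $\Set^{\mathbb N}$.
\item $H$ contains one of the sets
\[
\{\hL^*,\hS^*,\hT\},\quad\{\hL^*,\hS^*,\hK\},\quad\{\hL,\hW,\hT^*\},\quad\{\hL,\hS,\hW^*,\hT^*\}.
\]
\end{enumerate}
The corresponding equivalence holds for $(\Epi_\V\B,\StrMono_\V\B)$, with starred and unstarred conditions interchanged.
\end{Thm}
\begin{proof}
That 3 implies 1 is \ref{thm:exist}(2), and 1 trivially implies 2. Suppose that 3 fails. As $H$ is saturated and contains neither of the first two sets, it is disjoint from one of
\[
\{\hT,\hK,\hL\},\quad\{\hL^*\},\quad\{\hS^*,\hW^*\}.
\]
As it contains neither of the last two, it is disjoint from one of
\[
\{\hT^*\},\quad\{\hL\},\quad\{\hW,\hS\},\quad\{\hW,\hW^*\}.
\]
Hence $H$ is disjoint from one of the eight sets in the first column below.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{conditions omitted} & \V & \B\\ \hline
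\hT,\ \hK,\ \hL & \Set^{\mathbb N} & (\Gph_E)^\op\\
\hL^*,\ \hT^* & \Set^{\mathbb N} & (\Gph\times\Two)_F\\
\hL^*,\ \hL & \Set & \langle\Gph,(\omega+1)^\op\rangle\\
\hL^*,\ \hW,\ \hS & \Set & \langle\Gph,\R^\op\rangle\\
\hL^*,\ \hW,\ \hW^* & \Set & \langle\Gph,\Ord^\op\rangle\\
\hS^*,\ \hW^*,\ \hT^* & \Set^{\mathbb N} & (\R\times\Two)_F\\
\hS^*,\ \hW^*,\ \hL & \Set & \langle\R,(\omega+1)^\op\rangle\\
\hS^*,\ \hW^*,\ \hW & \Set & \langle\R,\Ord^\op\rangle
\end{array}
\]
By \ref{prop:comma} and \ref{prop:graded}, the $\V$-category in each row satisfies all of the ten conditions that are not omitted, and $(\StrEpi_\V\B,\Mono_\V\B)$ is not a $\V$-factorization-system on it. So 2 fails. The last assertion follows by duality.
\end{proof}

\begin{Rem}
In $\B=(\Gph\times\Two)_F$, the class $\M=\Mono_\V\B$ is the right complement under $\downarrow_\V$ of the codiagonals $X+X\to X$, and $\M^{\uparrow_\V}=\StrEpi_\V\B$ by \ref{lem:diag}. So $(\M^{\uparrow_\V},\M)$ is a $\V$-prefactorization-system without factorizations, although all $\V$-pullbacks and $\V$-intersections of members of $\M$ exist. Hence cotensors cannot be dropped from \cite[7.4]{Lu} either.
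\end{Rem}

\section{Characterizations of the bases that require no cotensors}\label{sec:bases}

Theorem \ref{thm:opt} concerns hypotheses that work for all bases at once. For a particular base the ordinary hypotheses may already suffice, and we now determine when they do. In this section $\V$ is complete and well-powered and has finite coproducts.

\begin{Def}\label{def:almost}
A morphism $f$ of $\V$ is a \emph{point-bijection} if $|f|$ is bijective. A \emph{null scalar} is a morphism $\nu:I\to I$ such that $x\cdot\nu=y\cdot\nu$ for all parallel $x,y:I\to V$. We say that $\pts$ is \emph{almost conservative} if either
\begin{enumerate}
\item every point-bijection is invertible, that is, $\pts$ is conservative; or
\item $\V$ has a null scalar, and a point-bijection $P\to Q$ is invertible whenever there exists some morphism $Q\to P$.
\end{enumerate}
\end{Def}

If $\V$ has a zero object, then 2 is equivalent to 1. If $\V$ is a preorder, then 2 holds. If $I$ is terminal, a null scalar must be $1_I$, and then each $\V(V,W)\cong|\uV(V,W)|$ has at most one element; so in that case 2 holds only for preorders.

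\begin{Prop}\label{prop:almost}
If $\pts$ is almost conservative and $\B$ has finite $\V$-limits, then every extremal morphism in $\B$ is a $\V$-strong-epi.
\end{Prop}
\begin{proof}
Let $e:A_1\to A_2$ be extremal and let $m:B_1\to B_2$ be mono. By \ref{lem:diag} it suffices to show that the comparison
\[
c:\B(A_2,B_1)\longrightarrow Q=\B(A_1,B_1)\times_{\B(A_1,B_2)}\B(A_2,B_2)
\]
is invertible. It is a point-bijection because $e\downarrow m$. This settles case 1 of \ref{def:almost}. In case 2 it suffices to find a morphism $k:A_2\to A_1$, for then the first projection followed by $\B(k,B_1)$ is a morphism $Q\to\B(A_2,B_1)$.

Let $\nu$ be a null scalar. For $f:X\to Y$ in $\B$, let $f^\nu:X\to Y$ be obtained by precomposing $f:I\to\B(X,Y)$ with $\nu$. Then $f^\nu=g^\nu$ for all parallel $f,g$, and naturality of the unit isomorphism $I\otimes I\cong I$ gives $g^\nu\cdot f=(g\cdot f)^\nu$ for composable $f,g$. Put $p=(1_{A_1})^\nu$, and let $j:N\to A_1$ be the equalizer of $p$ and $1_{A_1}$. Since $p\cdot p=p^\nu=p$, the morphism $p$ factors through $j$, so there is a morphism $A_1\to N$. For any $f,g:X\to N$ we have
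\[
j\cdot f=p\cdot j\cdot f=(j\cdot f)^\nu=(j\cdot g)^\nu=p\cdot j\cdot g=j\cdot g,
\]
so $f=g$. Thus $N\to1$ is mono. As $e$ is orthogonal to it, we obtain a morphism $A_2\to N$, and its composite with $j$ serves as $k$.
\end{proof}

For the converse we construct, over an arbitrary such base, a single $\V$-category on which both factorization systems can be tested.

\begin{Par}\label{par:forks}
A \emph{fork} in $\V$ is a diagram
\[
X=\Bigl(\xymatrix@1{X_0\ar[r]^d & X_1\ar@<.5ex>[r]^u\ar@<-.5ex>[r]_v & X_2}\Bigr)
\qquad\text{with }u\cdot d=v\cdot d.
\]
Forks form a functor $\V$-category $\D$ whose small $\V$-limits and tensors are computed pointwise \cite[\S3.3]{Ke:Ba}. In particular,
\begin{equation}\label{eq:tensor}
\V(W,\D(X,Y))\cong\D_0(W\otimes X,Y)
\end{equation}
naturally in $X$ and $Y$. Let $\F$ be the full sub-$\V$-category of those forks that $\pts$ sends to equalizer diagrams. It is closed under small limits, so it has small $\V$-limits and its monos are the pointwise monos. A subobject in $\F$ is determined by its three components, so $\F$ is well-powered.

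For each point-bijection $f:P\to Q$, the fork $X_f$ with $d=f$ and $u=v=1_Q$ lies in $\F$. So does the constant fork $\overline W=W\otimes\overline I$ on any object $W$. Morphisms $\overline W\to X$ correspond bijectively to their components $W\to X_0$.
\end{Par}

\begin{Par}\label{par:z}
Let $i_1,i_2:I\to I+I$ be the injections. Call $z:Z\to I$ \emph{admissible} if
\[
A_z=\Bigl(\xymatrix@1{Z\ar[r]^z & I\ar@<.5ex>[r]^-{i_1}\ar@<-.5ex>[r]_-{i_2} & I+I}\Bigr)
\]
is a fork lying in $\F$. The equalizer of $i_1,i_2$ is admissible. The morphisms $I\to I$ that equalize $i_1,i_2$ are exactly the null scalars. So if there is no null scalar, then $0\to I$ is admissible too; note that $|0|$ is then empty, as a point of $0$ would give a null scalar $I\to0\to I$.

For admissible $z$, let
\[
e_z=(z,1_I,\nabla):A_z\longrightarrow\overline I,
\]
where $\nabla$ is the codiagonal. Identifying $W\otimes I$ with $W$, write $z_W=W\otimes z:W\otimes Z\to W$. Since $W\otimes-$ preserves coproducts, $W\otimes A_z$ consists of $z_W$ followed by the two injections $W\to W+W$. It follows that
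\begin{equation}\label{eq:null}
f\cdot z_W=g\cdot z_W\qquad\text{for all parallel }f,g:W\to W'.
\end{equation}
\end{Par}

\begin{Lem}\label{lem:test}
Let $z$ be admissible.
\begin{enumerate}
\item The morphism $e_z$ is extremal in $\F$.
\item If $e_z$ is a $\V$-epi in $\F$, then $\pts$ reflects monos.
\item If $e_z$ is a $\V$-strong-epi in $\F$, then every point-bijection $f:P\to Q$ through which $z_Q$ factors is invertible.
\end{enumerate}
\end{Lem}
\begin{proof}
1. Let $e_z=m\cdot e'$ with $m:X\to\overline I$ a mono in $\F$, and put $x=e'_1:I\to X_1$, so that $m_1\cdot x=1_I$. Then $m_2\cdot u\cdot x=1_I=m_2\cdot v\cdot x$, and hence $u\cdot x=v\cdot x$. As $X\in\F$, we have $x=d\cdot x_0$ for some $x_0:I\to X_0$. Now $m_0\cdot x_0=m_1\cdot x=1_I$, so the morphism $\overline I\to X$ corresponding to $x_0$ is a section of $m$. Thus $m$ is invertible.

2. Let $h:P\to Q$ have $|h|$ injective. Let $\pi_1,\pi_2:R\to P$ be its kernel pair, with diagonal $\delta:P\to R$. Then $\pi_1$ is a point-bijection, so $X_{\pi_1}\in\F$. Consider the two morphisms $\overline R\to X_{\pi_1}$ with components
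\[
(1_R,\pi_1,\pi_1)\qquad\text{and}\qquad(\delta\cdot\pi_1,\pi_1,\pi_1).
\]
By \eqref{eq:null} they have the same composite with $R\otimes e_z=(z_R,1_R,\nabla)$. Since $\F(e_z,X_{\pi_1})$ is mono, \eqref{eq:tensor} shows that they are equal. Hence $\pi_2=\pi_2\cdot\delta\cdot\pi_1=\pi_1$, and $h$ is mono.

3. By 2, $f$ is mono, so $m=(f,1,1):X_f\to\overline Q$ is a $\V$-mono in $\F$. Thus $e_z\downarrow_\V m$, and \eqref{eq:tensor} gives $Q\otimes e_z\downarrow m$ in $\D_0$. Writing $z_Q=f\cdot k$, we have a commutative square
\[
\xymatrix{
Q\otimes A_z\ar[rr]^{(k,1,\nabla)}\ar[d]_{Q\otimes e_z} && X_f\ar[d]^{m}\\
\overline Q\ar@{=}[rr]\ar@{-->}[urr] && \overline Q.
}
\]
The $0$-component of its diagonal is a section of the mono $f$.
\end{proof}

\begin{Thm}\label{thm:bases}
Let $\V$ be complete and well-powered, with finite coproducts, and let $\B$ range over the well-powered $\V$-categories with small $\V$-limits.
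\begin{enumerate}
\item The pair $(\Epi_\V\B,\StrMono_\V\B)$ is a $\V$-factorization-system for every $\B$ if and only if $\V(I,-)$ reflects monos.
\item The pair $(\StrEpi_\V\B,\Mono_\V\B)$ is a $\V$-factorization-system for every $\B$ if and only if $\V(I,-)$ is almost conservative.
\item The pair $(\M^{\uparrow_\V},\M)$ is a $\V$-factorization-system for every $\B$ and every class $\M$ of $\V$-monos closed under composition, $\V$-pullbacks and $\V$-intersections if and only if $\V(I,-)$ is conservative.
\end{enumerate}
In 1 and 2, the assertion for every $\B$ follows from the single case $\B=\F$.
\end{Thm}
\begin{proof}
1. If $\pts$ reflects monos, apply \ref{lem:epi}(2) and \ref{prop:first}, the required images being small $\V$-intersections. Conversely, suppose that $\F$ carries this system, and let $z$ be admissible. Then $e_z$ is a $\V$-epi by \ref{lem:test}(1) and \ref{par:extremal}, so \ref{lem:test}(2) applies.

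2. By \ref{lem:images}(1), each morphism of $\B$ is an extremal morphism followed by its image, and the latter is a $\V$-mono by the dual of \ref{lem:epi}(1). So sufficiency follows from \ref{prop:almost} and the dual of \ref{par:facts}(2).

Conversely, suppose that $\F$ carries this system, so that every $e_z$ is a $\V$-strong-epi. Let $f:P\to Q$ be a point-bijection. If $\V$ has no null scalar, take $z:0\to I$. Then $Q\otimes0$ is initial, so $z_Q$ factors through $f$, and $f$ is invertible by \ref{lem:test}(3). If $\V$ has a null scalar and there is a morphism $g:Q\to P$, take any admissible $z$. Then $z_Q=f\cdot g\cdot z_Q$ by \eqref{eq:null}, so again $f$ is invertible.

3. If $\pts$ is conservative, then it reflects pullbacks, since these exist in $\V$ and are preserved. So $\downarrow_\V$ coincides with $\downarrow$, and \ref{par:facts}(4) applies. Conversely, take $\B=\uV$, and let $\M$ be the class of monic point-bijections, which has the stated closure properties because $\pts$ preserves limits. If $f:P\to Q$ lies in $\M$, then so does $\uV(Q,f)$ by \ref{par:facts}(3). Hence $1_Q$ factors through $f$, and $f$ is invertible. For an arbitrary point-bijection $f$, the diagonal of its kernel pair lies in $\M$ and so is invertible. Thus $f$ itself lies in $\M$.
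\end{proof}

\begin{Exa}
The three conditions in \ref{thm:bases} are successively stronger, and each step is strict.
\begin{enumerate}
\item For small categories, simplicial sets, and chain complexes of abelian groups, $\pts$ takes objects, vertices and $0$-cycles respectively, and does not reflect monos. Over these bases $\F$ carries neither of the two canonical systems.
\item For posets and for compactly generated spaces, $\pts$ is faithful and so reflects monos, but it is not almost conservative. The first system exists on every $\B$, while the second fails on $\F$.
\item For Lawvere's base $[0,\infty]$, the functor $\pts$ is almost conservative but not conservative.
\item For sets, for modules over a commutative ring, and for sup-lattices, $\pts$ is conservative.
\end{enumerate}
\end{Exa}

\begin{thebibliography}{99}\small

\bibitem{Bo} R. B\"orger, \emph{Making factorizations compositive}, Comment. Math. Univ. Carolin. \textbf{32} (1991), 749--759.

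\bibitem{CHK} C. Cassidy, M. H\'ebert, and G. M. Kelly, \emph{Reflective subcategories, localizations and factorization systems}, J. Austral. Math. Soc. Ser. A \textbf{38} (1985), 287--329.

\bibitem{Day} B. Day, \emph{On adjoint-functor factorisation}, Category Seminar (Sydney, 1972/1973), Lecture Notes in Math., vol. 420, Springer, 1974, pp. 1--19.

\bibitem{Dub} E. J. Dubuc, \emph{Kan extensions in enriched category theory}, Lecture Notes in Math., vol. 145, Springer, 1970.

\bibitem{FrKe} P. J. Freyd and G. M. Kelly, \emph{Categories of continuous functors I}, J. Pure Appl. Algebra \textbf{2} (1972), 169--191.

\bibitem{KaNa} Y. Kawase and H. Nasu, \emph{On the decomposition of a strong epimorphism into regular epimorphisms}, arXiv:2604.05744.

\bibitem{Ke:Mono} G. M. Kelly, \emph{Monomorphisms, epimorphisms, and pull-backs}, J. Austral. Math. Soc. \textbf{9} (1969), 124--142.

\bibitem{Ke:Ba} G. M. Kelly, \emph{Basic concepts of enriched category theory}, London Math. Soc. Lecture Note Ser., vol. 64, Cambridge University Press, 1982.

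\bibitem{LaRo} S. Lack and J. Rosick\'y, \emph{Enriched weakness}, arXiv:1009.1678.

\bibitem{Lu} R. B. B. Lucyshyn-Wright, \emph{Enriched factorization systems}, Theory Appl. Categ. \textbf{29} (2014), no. 18, 475--495; arXiv:1401.0315.

\bibitem{Lu:Cl} R. B. B. Lucyshyn-Wright, \emph{Completion, closure, and density relative to a monad, with examples in functional analysis and sheaf theory}, arXiv:1406.2361.

\bibitem{LuPa} R. B. B. Lucyshyn-Wright and J. Parker, \emph{Locally bounded enriched categories}, arXiv:2110.07072.

\bibitem{MaSt} J. L. MacDonald and A. Stone, \emph{The tower and regular decomposition}, Cahiers Topologie G\'eom. Diff\'erentielle \textbf{23} (1982), 197--213.

\bibitem{RoTe} J. Rosick\'y and G. Tendas, \emph{Notions of enriched purity}, arXiv:2303.11957.

\end{thebibliography}

\end{document}
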